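\documentclass[conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{Polarization Criteria and Exact Exponents\\ for $q$-ary Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mori and Tanaka considered channel polarization by arbitrary bijective kernels, and obtained sufficient conditions for polarization and two bounds on its exponent.
In this paper, we determine the exact exponent of every kernel.
For additive kernels over any finite abelian group, we give finite necessary and sufficient conditions for two-level and for multilevel polarization, and show that such polarization is always polynomially fast.
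We also construct $2\times2$ kernels whose exponents are arbitrarily close to $1$.
\end{abstract}

\section{Introduction}
Polar codes were introduced by Ar{\i}kan~\cite{arikan}.
Their error exponent was found in~\cite{at} for the original kernel and in~\cite{ksu} for binary linear kernels.
Mori and Tanaka~\cite{mt10} allowed the kernel to be any bijection of $\X^\ell$.
They gave sufficient conditions for polarization, and bounded the exponent by the minimum and the maximum partial distances.
These bounds coincide for binary kernels, including the non-linear ones of~\cite{presman}, but not in general.
In~\cite{mt14}, the polarizing linear kernels over a finite field are characterized, and Reed-Solomon kernels, of exponent $\frac1\ell\log_\ell\ell!$, are shown to be the fastest linear kernels of size $\ell\le q$.
Over an abelian group, Ar{\i}kan's kernel gives multilevel polarization~\cite{pb,sp,nt}.
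Nasser~\cite{nasser} characterized the polarizing kernels of the form $(u_0*u_1,u_1)$, and showed that their exponents are at most $1/2$.
Polynomially fast polarization is known for polarizing linear kernels over prime fields~\cite{bgnrs} and over finite fields~\cite{wang}.

In this paper, we first treat additive kernels, that is, all automorphisms of $\X^\ell$ for a finite abelian group $\X$.
They include matrices over rings and block matrices acting on vectors.
We characterize those which polarize (Theorem~\ref{thm:crit} and Corollary~\ref{cor:two}), and show that all of them do so polynomially fast (Theorem~\ref{thm:poly}).
Next, we determine the exponent of an arbitrary kernel, without assuming that it polarizes (Theorem~\ref{thm:exp}).
Finally, we show that the supremum of the exponents of polarizing kernels is $1$ for every size $\ell\ge2$ (Theorem~\ref{thm:fast}).
For non-additive kernels, we obtain a polarization criterion only when $q=2$.
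Example~\ref{ex:golden} shows that the natural extension of the additive criterion is false.

\section{Preliminaries}
Let $\X$ be an alphabet of size $q\ge2$, and let $[\ell]:=\{0,\dotsc,\ell-1\}$ with $\ell\ge2$.
We write $\log$ for $\log_q$ and $\ln$ for the natural logarithm.
For a discrete memoryless channel (DMC) $W$ with uniform input $X$ and output $Y$, put $I(W):=I(X;Y)$, $H(W):=1-I(W)$, and
\[
Z_{x,x'}(W):=\sum_y\sqrt{W(y\mid x)W(y\mid x')}.
\]
The mean, maximum and minimum of $Z_{x,x'}$ over $x\ne x'$ are denoted by $Z$, $Z_{\max}$ and $Z_{\min}$.

\begin{definition}
A kernel is a bijection $g:\X^\ell\to\X^\ell$. Let $f:=g^{-1}$.
Send independent uniform $X_0^{\ell-1}$ through $W$, and put $U_0^{\ell-1}:=f(X_0^{\ell-1})$.
Then $W^{(i)}$ is the channel from $U_i$ to $(Y_0^{\ell-1},U_0^{i-1})$.
For a word $s\in[\ell]^n$, put $W^s:=W^{(s_1)\dotsm(s_n)}$.
Let $B_1,B_2,\dotsc$ be independent and uniform on $[\ell]$, and put $W_n:=W^{B_1\dotsm B_n}$.
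\end{definition}

The process $I(W_n)$ is a martingale, and its limit is denoted by $I_\infty$.
With $N=\ell^n$, the channel $W^s$ is the channel from $U_s$ to $(Y_0^{N-1},U_{<s})$.
Here $U=f_n(X_0^{N-1})$, the bijection $f_n$ consists of $n$ layers of copies of $f$, and words are ordered lexicographically.
The letter $C$ denotes constants depending only on $g$, and $C_s$ may also depend on $s$.

As in~\cite{nasser18}, we identify a channel with the law of its posterior $p=P(X=\cdot\mid Y)$.
From now on, a \emph{channel} is any probability measure on the simplex whose mean is uniform.
Channels form a compact metrizable space under weak convergence, and DMCs are dense in it.
The functions $H$ and $Z_{x,x'}=q\E\sqrt{p(x)p(x')}$ are continuous.
So is $W\mapsto W^{(i)}$, because for continuous $\varphi$ the sum $\sum_{u_0^{i-1}}P(u_0^{i-1})\varphi(P(U_i=\cdot\mid u_0^{i-1}))$ is a continuous function of the $\ell$ input posteriors.

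\begin{definition}
A channel $W$ is \emph{rigid} if $H(W^s)=H(W)$ for all words $s$.
\end{definition}

\begin{lemma}\label{lem:limit}
Let $\varphi\ge0$ be a continuous function of channels such that $\varphi(W_n)$ is a supermartingale.
Almost surely, every limit point $Q$ of $(W_n)$ satisfies $\varphi(Q^s)=\lim_n\varphi(W_n)$ for all $s$.
In particular, $Q$ is rigid.
\end{lemma}
\begin{IEEEproof}
A bounded supermartingale converges, and its increments are square-summable in mean.
For $s\in[\ell]^m$,
\[
\E(\varphi(W_n^s)-\varphi(W_n))^2\le\ell^m\E(\varphi(W_{n+m})-\varphi(W_n))^2,
\]
which is summable in $n$.
Hence $\varphi(W_n^s)-\varphi(W_n)\to0$ almost surely, and continuity gives the claim.
The last statement is the case $\varphi=H$.
\end{IEEEproof}

\begin{definition}
For a function $d$ on $\X^2$, let
\[
T_id(x,x'):=\min_{u,v,w}\sum_{j\in[\ell]}d\bigl(g(u,x,v)_j,\,g(u,x',w)_j\bigr),
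\]
where $u\in\X^i$ and $v,w\in\X^{\ell-1-i}$.
Put $T_s:=T_{s_n}\circ\dotsb\circ T_{s_1}$.
Let $\one(x,x')$ be $1$ if $x\ne x'$ and $0$ otherwise, and put
\[
D_s:=\min_{x\ne x'}T_s\one(x,x').
\]
\end{definition}

The function $T_i\one$ is the partial distance of~\cite{mt10}.
Its minimum and maximum over $x\neq x'$ are denoted by $D^{(i)}_{\min}$ and $D^{(i)}_{\max}$.
Each $T_i$ is monotone and positively homogeneous, so that $D_s\ge1$ and $D_{st}\ge D_sD_t$.
The next lemma, proved in the appendix, refines the bounds of~\cite{mt10} by keeping track of every pair of symbols.

\begin{lemma}\label{lem:T}
Let $d_W(x,x'):=-\log Z_{x,x'}(W)$. Then
\[
T_id_W-\ell\one\le d_{W^{(i)}}\le T_id_W+\ell\one .
\]
\end{lemma}

\section{Channel polarization induced by additive and non-linear kernels}
Let $\X$ be an abelian group.
A kernel is \emph{additive} if it is an automorphism of $\X^\ell$.
We assume this until Corollary~\ref{cor:two}.
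For subgroups $V_0,\dotsc,V_{\ell-1}$ of $\X$, put
\[
(V_0,\dotsc,V_{\ell-1})^{(i)}:=\Bigl\{u_i\Bigm| g(u)\in\prod\nolimits_jV_j,\ u_0^{i-1}=0\Bigr\}.
\]
The orders of these $\ell$ subgroups have product $\prod_j|V_j|$.
We write $V^{(i)}$ when all $V_j$ equal $V$, and define $V^s$ by iteration.

A \emph{random subgroup channel} outputs $(G,X+G)$, where $G$ is a random subgroup independent of $X$.
Its $i$th transform is the random subgroup channel of $(G_0,\dotsc,G_{\ell-1})^{(i)}$, where the $G_j$ are independent copies of $G$.
When $G$ is a constant $V$, we call it the \emph{coset channel} of $V$.

\begin{definition}
A subgroup $V$ is \emph{rigid} if $|V^s|=|V|$ for all $s$.
Let $\one_V(x,x')$ be $1$ if $x-x'\notin V$ and $0$ otherwise, and put
\[
D_s(V):=\min_{x-x'\notin V^s}T_s\one_V(x,x').
\]
\end{definition}

By induction, $T_s\one_V$ is an integer-valued function of the coset $x-x'+V^s$, and it vanishes only on $V^s$.
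We regard it as a function of $x-x'$.
One has $D_s(\{0\})=D_s$ and $D_{st}(V)\ge D_s(V)D_t(V^s)$, where $D_s(\X)=\infty$.
Put $Z_V(W):=\max_{x-x'\notin V}Z_{x,x'}(W)$, with $Z_\X=0$.
Iterating Lemma~\ref{lem:T} gives
\begin{equation}\label{eq:ZV}
Z_{V^s}(W^s)\le C_sZ_V(W)^{D_s(V)}.
\end{equation}

We measure the distance from $W$ to a coset channel by $\rho(W,V):=J(W,V)+K(W,V)$, where
\begin{align*}
J(W,V)&:=H(X+V\mid Y),\\
K(W,V)&:=\log|V|-H(X\mid X+V,Y).
\end{align*}
Both terms are continuous and non-negative, and they vanish together only at the coset channel of $V$.
Note that
\begin{equation}\label{eq:JK}
J(W,V)-K(W,V)=H(W)-\log|V|.
\end{equation}
Let $\rho(W)$ be the minimum of $\rho(W,V)$ over rigid $V$.

\begin{theorem}\label{thm:crit}
For an additive kernel, the following are equivalent.
\begin{enumerate}
\item[(a)] For every DMC $W$, $\min_V\rho(W_n,V)\to0$ almost surely, where $V$ ranges over all subgroups.
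\item[(b)] The same holds for every random subgroup channel.
\item[(c)] For every rigid subgroup $V\ne\X$, there is a word $s$ with $D_s(V)\ge2$.
\end{enumerate}
Under these conditions, $\rho(W_n)\to0$ almost surely for every channel $W$.
\end{theorem}

We need two lemmas.
The first extends an observation made for Ar{\i}kan's kernel in~\cite{nt}.

\begin{lemma}\label{lem:super}
The process $\rho(W_n)$ is a supermartingale.
\end{lemma}
\begin{IEEEproof}
Let $\bar X:=(X_j+V)_{j\in[\ell]}$.
The pair $(\bar X,U_0^{i-1})$ determines $U_i+V^{(i)}$.
Hence
\[
J(W^{(i)},V^{(i)})\le I(\bar X;U_i\mid Y_0^{\ell-1},U_0^{i-1}),
\]
and the right-hand sides sum to $\ell J(W,V)$.
By~\eqref{eq:JK}, $\rho(W,V)=2J(W,V)-H(W)+\log|V|$, and the last two terms are preserved on average.
Finally, $V^{(i)}$ is rigid whenever $V$ is.
\end{IEEEproof}

Let $\pi(b):=p(X+b)$ be the posterior centered at the true input, and put $\Var(W):=\E\|\pi-\E\pi\|_2^2$.
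This is a continuous function of $W$.
If it vanishes, then $\pi$ is constant and invariant under shifts by its own support.
In that case $\pi$ is uniform on a subgroup, and $W$ is a coset channel.

Let $W[\epsilon]$ be the channel which outputs $Y$ and, independently with probability $\epsilon$, also reveals $X$.
The next lemma uses the relation between derivatives of entropy and influences, known from work on Reed-Muller codes~\cite{kudekar,rp}.

\begin{lemma}\label{lem:var}
For every $W$, $s$ and $\epsilon_0\in(0,1)$, there is $\epsilon\in[0,\epsilon_0]$ such that
\[
\Var(W[\epsilon]^s)\le\frac{2\ln q}{\epsilon_0}\bigl(H(W^s)-H(W[\epsilon_0]^s)\bigr).
\]
\end{lemma}
\begin{IEEEproof}
Let $\tilde Y_0^{N-1}$ be the outputs of $W[\epsilon]$, and let $p_j$ be the posterior of $X_j$ given $\tilde Y_j$.
Let $\pi$ be the centered posterior of $U_s$ given $(\tilde Y_0^{N-1},U_{<s})$.
Let $\pi^j$ be the same with $X_j$ given in addition.
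Since $f_n$ is additive, $\pi^j(b)$ is proportional to
\[
\sum_c\prod_{k\ne j}p_k(X_k+c_k),
\]
where $c$ ranges over the vectors with $c_j=0$, $f_n(c)_{<s}=0$ and $f_n(c)_s=b$.
Thus $\pi^j$ does not depend on $(X_j,\tilde Y_j)$.
The Efron-Stein inequality~\cite[Ch.~3]{blm} bounds the variance of a function of independent variables by the sum over $j$ of its mean squared distance to any function not involving the $j$th variable.
Together with Pinsker's inequality, it gives
\begin{align*}
\Var(W[\epsilon]^s)&\le\sum\nolimits_j\E\|\pi-\pi^j\|_2^2\\
&\le2\ln q\sum\nolimits_jI(U_s;X_j\mid\tilde Y_0^{N-1},U_{<s}).
\end{align*}
If each coordinate has its own revealing probability, the conditional entropy of $U_s$ is affine in each of them.
The $j$th mutual information above is $1-\epsilon$ times the absolute value of the $j$th slope.
Hence the last sum is at most $-\frac{d}{d\epsilon}H(W[\epsilon]^s)$.
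The mean value theorem completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:crit}]
Clearly (a) implies (b).

\emph{(b) implies (c).}
Suppose that $V\ne\X$ is rigid and $D_s(V)=1$ for all $s$.
Let $S_s$ be the set of cosets of $V^s$ on which $T_s\one_V=1$.
It is non-empty.
For $a\in S_s$ and $j\in[\ell]$, let $A_{a,j}$ be the set of vectors with $j$th entry in $a$ and all other entries in $V^s$.

There is exactly one pair $(i,b+V^{si})$ with $b\notin V^{si}$ such that $f(A_{a,j})$ contains a vector having $i$ leading zeros followed by $b$.
For existence, take a vector with the largest number of leading zeros.
For uniqueness, subtract it from any other candidate; the difference lies in $f((V^s)^\ell)$.
By the definition of $T_i$, this gives a surjection
\begin{equation}\label{eq:surj}
S_s\times[\ell]\longrightarrow\bigsqcup\nolimits_iS_{si}.
\end{equation}
Choose a word $t$ minimizing $|S_t|$.
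Then \eqref{eq:surj} is a bijection for every $s$ that begins with $t$.

For such $s$, let $G_s$ be generated by $V^s$ and a uniformly random subset of $S_s$.
Through \eqref{eq:surj}, $\ell$ independent subsets of $S_s$ determine a uniformly random subset of each $S_{si}$.
In this coupling, the $i$th transform of the $\ell$ copies of $G_s$ contains $G_{si}$.
Therefore
\[
\sum\nolimits_i\E\log|G_{si}|\le\ell\,\E\log|G_s|,
\]
and equality holds only if all these inclusions are equalities.
The quantity $\E\log|G_s|$ takes finitely many values.
Choose an extension $s$ of $t$ which minimizes it.
Equality then holds at $s$ and at all its extensions.
Hence the channel of $G_s$ is rigid, and its transform along a word $s'$ is the channel of $G_{ss'}$.
There are finitely many such channels, and none is a coset channel because $S_{ss'}\ne\emptyset$.
This contradicts (b).

\emph{(c) implies (a).}
Let $\mathcal B$ be the set of rigid channels $Q$ with $\inf_s\rho(Q^s)>0$.
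By Lemmas~\ref{lem:limit} and~\ref{lem:super}, it suffices to show that $\mathcal B$ is empty.
Suppose that it is not, and put $h:=\inf_{Q\in\mathcal B}H(Q)$.
By~\eqref{eq:JK}, the entropy of a rigid channel outside $\mathcal B$ lies in the finite set $\Lambda:=\{\log|V|\mid V\text{ rigid}\}$.

We first show that $h$ is attained.
Let $Q_k\in\mathcal B$ converge to $Q$, with $H(Q)=h$.
Then $Q$ is rigid.
If $Q\notin\mathcal B$, then $\inf_s\rho(Q^s,V)=0$ for some rigid $V$, and $\log|V|=h$.
By Lemma~\ref{lem:comp} in the appendix, $Z_V(Q_k^s)$ is as small as we wish for a suitable $s$ and large $k$.
By (c) and~\eqref{eq:ZV}, a sufficiently small value of $Z_{V'}$, for any rigid $V'$, is at least halved along a suitable word.
Repeating this gives words $t$ with $Z_{V^t}(Q_k^{st})\to0$, and so $J(Q_k^{st},V^t)\to0$.
Since $H(Q_k)\ge h$, \eqref{eq:JK} gives $\rho(Q_k^{st},V^t)\le2J(Q_k^{st},V^t)\to0$.
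This contradicts $Q_k\in\mathcal B$.
Hence $Q\in\mathcal B$, and in particular $h>0$.

Let $h'$ be the largest element of $\Lambda$ below $h$.
Fix $\epsilon_0>0$ with $(1-\epsilon_0)h>h'$.
For all $s$, one has $H(Q[\epsilon_0]^s)\le H(Q^s)=h$.
By Lemma~\ref{lem:limit}, the limit of $H(Q[\epsilon_0]_n)$ is the entropy of a rigid channel, so it is either $h$ or at most $h'$.
Its mean is $(1-\epsilon_0)h$, so it equals $h$ with positive probability.
Thus there are words $s_k$ with $H(Q[\epsilon_0]^{s_k})\to h$.

By Lemma~\ref{lem:var}, there are channels $R_k=Q[\epsilon_k]^{s_k}$ with $\Var(R_k)\to0$ and $H(R_k)\to h$.
Along a subsequence, $R_k$ converges to the coset channel of a subgroup $V$ with $\log|V|=h$.
The numbers $H(R_k^t)$, $t\in[\ell]^m$, are at most $h$ and have mean $H(R_k)$.
Hence each of them tends to $h$, which shows that $V$ is rigid.
The extra output of $R_k$ gives no more information about $X+V$ than about $X$, so
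\[
J(Q^{s_k},V)\le J(R_k,V)+h-H(R_k)\to0.
\]
By~\eqref{eq:JK}, $\rho(Q^{s_k},V)=2J(Q^{s_k},V)\to0$.
This contradicts $Q\in\mathcal B$.
\end{IEEEproof}

\begin{corollary}\label{cor:two}
An additive kernel satisfies $P(I_\infty\in\{0,1\})=1$ for every DMC if and only if the only rigid subgroups are $\{0\}$ and $\X$, and $D_s\ge2$ for some $s$.
\end{corollary}
\begin{IEEEproof}
Sufficiency follows from Theorem~\ref{thm:crit}.
Any other rigid subgroup has a rigid coset channel with $0<I<1$.
If $D_s=1$ for all $s$, the proof that (b) implies (c), applied to $V=\{0\}$, gives a rigid DMC with $0<I<1$.
\end{IEEEproof}

Both criteria are finite.
Indeed, $D_s(V)\ge2$ means $S_s=\emptyset$, and $(V^{si},S_{si})$ is determined by $(V^s,S_s)$ and $i$.
Thus they are reachability conditions in a finite graph.
For Ar{\i}kan's kernel, every $V$ is rigid and $D_1(V)\ge2$, which recovers the multilevel polarization of~\cite{pb,sp}.

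We now drop additivity.
Call $\{g(u_0^{i-1},v)\mid v\in\X^{\ell-i}\}$ a \emph{cell} of level $i$.
A \emph{subcube} is a set obtained by fixing some coordinates.
The following completes the sufficient condition of~\cite{mt10} for $q=2$.

\begin{theorem}\label{thm:binary}
A binary kernel satisfies $P(I_\infty\in\{0,1\})=1$ for every DMC if and only if some cell is not a subcube.
\end{theorem}
\begin{IEEEproof}
Suppose that a cell of level $i$ splits into two subcubes at level $i+1$, and condition on this cell.
The coordinates are then independent given $U_i$.
Since the subcubes are disjoint, some $X_j$ equals $U_i$ or its complement, so $I(U_i;Y_j)=I(W)$.
If the cell is a subcube, the other coordinates are independent of $U_i$, and $I(U_i;Y_0^{\ell-1})=I(W)$.
Otherwise, the law of another coordinate $X_k$ depends on $U_i$, and $I(U_i;Y_k\mid Y_j)>0$ whenever $0<I(W)<1$.

Hence every channel is rigid if all cells are subcubes.
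If not, take the largest level $i$ having a cell which is not a subcube.
Then $I(W^{(i)})>I(W)$ whenever $0<I(W)<1$, and Lemma~\ref{lem:limit} applies.
\end{IEEEproof}

For instance, $g(u)=(u_0,u_1+u_0u_2,u_2)$ over $\F_2$ polarizes although $D_s=1$ for all $s$.
Thus the conditions of Corollary~\ref{cor:two} are not necessary without additivity.
They are not sufficient either, even if subgroups are replaced by subsets.

\begin{example}\label{ex:golden}
Let $\X=\F_2^2$, $\ell=6$ and $x_j=(a_j,b_j)$.
Define the bijection $f$ by
\begin{align*}
u_0&=(a_0,b_0),&u_1&=(a_4,c),&u_2&=(a_5,c'),\\
u_3&=(b_2,a_1+a_2),&u_4&=(e,b_4),&u_5&=(e',b_5).
\end{align*}
Here $(c,c')=(b_1+b_2,a_3)$ and $(e,e')=(a_2,b_3)$ if $a_0=0$, and both pairs are swapped if $a_0=1$.

One has $T_3\one\ge2$ on pairs differing in the first bit.
A difference in the second bit of $u_3$ needs a difference in $a_1$ or $a_2$, so $D_{33}\ge2$.
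There is also no analogue of a proper rigid subgroup, namely a set $A$ with $1<|A|<4$ such that, for inputs uniform on $A^6$, every conditional law of $u_i$ given $u_0^{i-1}$ has $|A|$ atoms.
Indeed, one of $u_1,u_2$ is $(a_4,a_3)$ or $(a_5,a_3)$, which takes one value or four.

Let $W$ erase the two bits independently, with probabilities $z=(3-\sqrt5)/2$ and $1-z$.
Every $W^{(i)}$ again erases its two bits independently.
The probabilities are $(z,1-z)$ for $i=0$, and
\[
\Bigl(z,\tfrac{1-z^2+z}2\Bigr),\quad\bigl((1-z)^2,2z-z^2\bigr),\quad\Bigl(\tfrac{z^2+1-z}2,1-z\Bigr)
\]
for $i\in\{1,2\}$, $i=3$ and $i\in\{4,5\}$, respectively.
Since $z^2-3z+1=0$, all these pairs equal $(z,1-z)$.
Hence $I_\infty=1/2$.
\end{example}

\section{Speed of polarization}
We first show that an additive kernel cannot polarize all channels slowly.
The passage from a local contraction to a polynomial rate follows the idea of~\cite{bgnrs}.

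\begin{theorem}\label{thm:poly}
If an additive kernel satisfies the conditions of Theorem~\ref{thm:crit}, there are $C$ and $\kappa>0$ such that
\[
\E\sqrt{\rho(W_n)}\le C\ell^{-\kappa n}
\]
for all channels $W$ and all $n$.
\end{theorem}
\begin{IEEEproof}
On the character group of $\X$, define the additive kernel
\[
g^*(\psi_{\ell-1},\dotsc,\psi_0):=(\psi_0,\dotsc,\psi_{\ell-1})\circ f .
\]
Let $\bar s$ be obtained from $s$ by replacing each letter $i$ by $\ell-1-i$, and let $V^\perp$ be the annihilator of $V$.
The annihilator of $(V_0,\dotsc,V_{\ell-1})^{(i)}$ consists of the $\psi_i$ for which some $(\psi_0,\dotsc,\psi_i,0,\dotsc,0)\circ f$ lies in $\prod_jV_j^\perp$.
This is the transform of index $\ell-1-i$ of $(V_0^\perp,\dotsc,V_{\ell-1}^\perp)$ under $g^*$.
Hence annihilators carry rigid subgroups of $g$ to those of $g^*$.
They also carry (b) for $g$ to (b) for $g^*$, since (b) says that the law of the random subgroup approaches the set of point masses.
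Thus $g^*$ satisfies (c).

By concatenating words, each rigid $V$ has a word $t$ with $D_t(V)\ge3$ and $D^*_{\bar t}(V^\perp)\ge3$, where $D^*$ refers to $g^*$.
By~\eqref{eq:ZV} and Lemmas~\ref{lem:comp} and~\ref{lem:dual} in the appendix,
\[
\rho(W^t,V^t)\le C\rho(W,V)^{3/2}.
\]
So there is $\delta>0$ such that, if $\rho(W)\le\delta$, one of these finitely many words halves $\rho(W)$.
If $\rho(W)\ge\delta$, Theorem~\ref{thm:crit} gives a word $s$ with $\rho(W^s)<\delta/2$.
By compactness, its length can be bounded independently of $W$.
By Lemma~\ref{lem:super}, any word can be extended without increasing $\rho$.
Hence there is $m$ such that every $W$ has a word $s\in[\ell]^m$ with $\rho(W^s)\le\rho(W)/2$.

For $\rho(W)>0$, the ratio $r:=\rho(W_m)/\rho(W)$ satisfies $\E r\le1$ and $P(r\le1/2)\ge\ell^{-m}$.
Since $2\sqrt r=1+r-(1-\sqrt r)^2$,
\[
\E\sqrt r\le1-\tfrac12\ell^{-m}(1-2^{-1/2})^2.
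\]
If $\rho(W)=0$, then $\rho(W_m)=0$.
Iteration completes the proof.
\end{IEEEproof}

We now return to arbitrary kernels.

\begin{definition}
The exponent of $g$ is
\[
E(g):=\sup_{n\ge1}\frac1{n\ell^n}\sum_{s\in[\ell]^n}\log_\ell D_s .
\]
\end{definition}

One has $E(g)>0$ if and only if some $D_s\ge2$.
Monotonicity of $T_i$ gives
\[
\frac1\ell\sum\nolimits_i\log_\ell D^{(i)}_{\min}\le E(g)\le\frac1\ell\sum\nolimits_i\log_\ell D^{(i)}_{\max}.
\]
The outer terms are the two thresholds of~\cite{mt10}.
The next theorem replaces both by $E(g)$.

\begin{theorem}\label{thm:exp}
Let $g$ be any kernel and $W$ any DMC.
For $0<\beta<E(g)$,
\[
\lim_{n\to\infty}P\bigl(Z(W_n)<2^{-\ell^{\beta n}}\bigr)=P(I_\infty=1).
\]
If $Z_{\min}(W)>0$, the limit is $0$ for $\beta>E(g)$.
If $Z_{\min}(W)>0$ and $E(g)>0$, then almost surely on $\{I_\infty=1\}$,
\[
-\log Z(W_n)=\Theta(D_{B_1\dotsm B_n}),
\]
where the implied constants are random.
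\end{theorem}
\begin{IEEEproof}
Put $D_{m,n}:=D_{B_{m+1}\dotsm B_n}$.
The array $\log_\ell D_{m,n}$ is stationary and superadditive, and $0\le\log_\ell D_{m,n}\le n-m$.
Since the $B_n$ are i.i.d., Kingman's theorem~\cite{kingman} gives
\begin{equation}\label{eq:king}
\tfrac1n\log_\ell D_{0,n}\to E(g)\quad\text{almost surely}.
\end{equation}
We may replace $Z$ by $Z_{\max}$, since they agree up to a constant factor.

Suppose that $Z_{\min}(W)>0$, so that $d_W\le\lambda\one$ for a finite $\lambda$.
Since $\one\le T_s\one/D_s$, Lemma~\ref{lem:T} gives by induction
\[
d_{W_n}\le\Bigl(\lambda+\ell\sum_{k=1}^n\frac1{D_{0,k}}\Bigr)T_{B_1\dotsm B_n}\one .
\]
Thus $-\log Z_{\max}(W_n)\le(\lambda+\ell n)D_{0,n}$, and \eqref{eq:king} proves the claim for $\beta>E(g)$.
If $E(g)>0$, the series converges almost surely, which gives the upper bound in the last claim.

Now let $E(g)>0$ and let $W$ be arbitrary.
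The variables $\Sigma_m:=\sum_{k>m}1/D_{m,k}$ are almost surely finite and identically distributed.
Hence $\liminf_m\Sigma_m<\infty$ almost surely.
By Lemma~\ref{lem:comp} with $V=\{0\}$ and any group structure on $\X$, $Z_{\max}(W_n)$ tends to $0$ if $I_\infty=1$ and stays away from $0$ otherwise.
On $\{I_\infty=1\}$, there is therefore almost surely an $m$ with $d_{W_m}\ge(1+\ell\Sigma_m)\one$.
The other half of Lemma~\ref{lem:T} gives, for $n\ge m$,
\[
d_{W_n}\ge\Bigl(1+\ell\Sigma_m-\ell\sum_{k=m+1}^n\frac1{D_{m,k}}\Bigr)T_{B_{m+1}\dotsm B_n}\one .
\]
The factor in parentheses is at least $1$.
Since $T_s\one\le\ell^m\one$ for $s\in[\ell]^m$,
\[
-\log Z_{\max}(W_n)\ge D_{m,n}\ge\ell^{-m}D_{0,n}.
\]
Together with~\eqref{eq:king}, this proves the remaining claims.
\end{IEEEproof}

The exponent can be far above both the lower bound of~\cite{mt10} and the Reed-Solomon value.
The construction below packs many field elements into one symbol, as is also done for mixed kernels~\cite{mixed}, and spreads one large Reed-Solomon transform over several steps.

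\begin{theorem}\label{thm:fast}
For every $\ell\ge2$ and $k\ge5$, there are a group $\X$ and an additive kernel of size $\ell$ such that $P(I_\infty\in\{0,1\})=1$ for every DMC, $D^{(i)}_{\min}=1$ for all $i$, and
\[
E(g)\ge\frac{k-4}{k+1}.
\]
\end{theorem}
\begin{IEEEproof}
Let $L:=\ell^k$, and let $\F$ be a prime field with at least $L$ elements.
Index the entries of $\F^L$ by words of length $k$, identified with $0,\dotsc,L-1$ in lexicographic order.
Let $(Mz)(\sigma):=\sum_\tau\tau^\sigma z(\tau)$, with $0^0=1$.
The Vandermonde matrix $M$ is invertible.
If the first non-zero entry of $Mz$ is at $\sigma$, the Hamming weight $\wt(z)$ is at least $\sigma+1$.

Let $\X:=(\F^L)^{k+1}$, with elements $x=(x^0,\dotsc,x^k)$.
For $i,j\in[\ell]$, $w\in[\ell]^{k-1}$ and $0\le r<k$, define $f$ by
\begin{equation}\label{eq:pipe}
u_i^{r+1}(wj):=x_j^r(iw),\qquad u_i^0:=M(u_i^k+x_i^k).
\end{equation}
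The first rule permutes entries, and the second then determines $x_i^k$.
Hence $f$ is an automorphism.
A single non-zero entry $x_0^0(iw)$ affects only $u_i$, so $D^{(i)}_{\min}=1$.

\emph{The exponent.}
Put $d_n:=T_{B_1\dotsm B_n}\one$, regarded as a function of one variable.
Then $d_n(u)$ is the minimum of $\sum_jd_{n-1}(x_j)$ over the $x_0^{\ell-1}$ whose image under $f$ has $B_n$ leading zeros followed by $u$.
Let $\sigma_n:=B_{n+1}\dotsm B_{n+k}$.
Let $\gamma_n\ge1$ be the minimum of $d_n(x)$ over the $x$ for which $x^0$ has its first non-zero entry at $\sigma_n$.

For $0\le r\le k$, we claim that $d_{n+r}(x)$ is at least $\gamma_n$ times the number of $v\in[\ell]^r$ for which the vector $w\mapsto x^r(wv)$ has its first non-zero entry at $B_{n+r+1}\dotsm B_{n+k}$.
For $r=0$ this is the definition.
In the inductive step, put $i=B_{n+r+1}$.
The leading zeros force $x_j^r$ to vanish on all words beginning with a letter below $i$.
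By~\eqref{eq:pipe}, if $vj$ is counted for $u^{r+1}$, then $v$ is counted for $x_j^r$.
This proves the claim.
For $r=k$, it reads $d_{n+k}(x)\ge\gamma_n\wt(x^k)$.

Let $n>k$, and let $u^0$ have its first non-zero entry at $\sigma$.
Take $x_0^{\ell-1}$ attaining $d_n(u)$, and put $i=B_n$.
Since $d_{n-1}(x_i)\le d_n(u)$,
\begin{equation}\label{eq:gain}
\sigma+1\le\wt(u^k)+\wt(x_i^k)\le d_n(u)\bigl(\gamma_{n-k}^{-1}+\gamma_{n-k-1}^{-1}\bigr).
\end{equation}
The word $\sigma_n$ is uniform and independent of $\gamma_{n-k}$ and $\gamma_{n-k-1}$, and $\E(\sigma_n+1)^{-1/2}\le2L^{-1/2}$.
Hence $m_n:=\E\gamma_n^{-1/2}$ satisfies
\[
m_n\le2L^{-1/2}(m_{n-k}+m_{n-k-1}).
\]
It follows that $m_n\le\theta^{\lfloor n/(k+1)\rfloor}$, where $\theta:=4L^{-1/2}<1$.

Let $n>2k$.
If $x^r\ne0$, tracing \eqref{eq:pipe} back $r$ steps gives $u$ with $u^0\ne0$ and $d_{n-r}(u)\le d_n(x)$.
By~\eqref{eq:gain},
\[
\E D_{B_1\dotsm B_n}^{-1/2}\le\sum_{t=n-2k-1}^{n-k}m_t=O(\theta^{n/(k+1)}).
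\]
Jensen's inequality gives $E(g)\ge(k-\log_\ell16)/(k+1)$, and $\log_\ell16\le4$.

\emph{Polarization.}
By Corollary~\ref{cor:two}, it remains to show that every subgroup $V$ is taken to $\{0\}$ or $\X$ by a word of zeros.
Let $A_jx$ be the value of $u_0$ when $x_j=x$ and the other inputs are zero.
Then $V^{(0)}=\sum_jA_jV$.
Define $a(x)\in\F^{k+1}$ by
\[
a^r(x):=\sum\nolimits_{v\in[\ell]^r}x^r(0\dotsm0\,v),\qquad0\le r\le k.
\]
By~\eqref{eq:pipe}, $a(A_jx)=P_ja(x)$.
Here $P_j=P$ for $j\ne0$ and $P_0=P+\Omega$, where
\[
P(a^0,\dotsc,a^k):=(a^{k-1},a^0,\dotsc,a^{k-1}),\quad\Omega:=e_0e_k^{\mathsf T},
\]
and $e_0,\dotsc,e_k$ are the unit vectors.

Suppose that $a(x)=0$, and apply any sequence of maps $A_j$.
The value of $a$ remains zero.
After $t\ge k$ steps, component $k$ is a unit vector multiplied by the value of $a^0$ at step $t-k$, so it vanishes.
Hence component $0$ vanishes from step $k+1$ on, and the whole vector from step $2k+1$ on.
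Thus the word of $2k+1$ zeros takes $\ker a$ to $\{0\}$.

Next, $\Omega P^{ck}\Omega=\Omega$ for all $c\ge1$.
Since $k+1$ and $2k+1$ are coprime, $\Omega$ is a product of exactly $n$ factors from $\{P,\Omega\}$ for all large $n$.
The vectors $P^be_0$, $0\le b\le k$, span $\F^{k+1}$, and so do the row vectors $e_k^{\mathsf T}P^{b}$.
Hence the matrices $P^b\Omega P^{b'}$ span all matrices.
The same is then true of the products of $n$ matrices $P_j$, for all large $n$.

If $a(V)=0$, then $V$ is taken to $\{0\}$.
Otherwise, $a(V^s)=\F^{k+1}$ for a long word $s$ of zeros, that is, $V^s+\ker a=\X$.
The transform $V\mapsto V^{(0)}$ preserves sums and fixes $\X$.
Hence $2k+1$ further zeros take $V^s$ to $\X$.
\end{IEEEproof}

For $\ell=2$ and $k\ge10$, the exponent exceeds $1/2$, which is the optimum both for linear $2\times2$ kernels~\cite{mt14} and for binary operations~\cite{nasser}.
The alphabets are very large, and we make no practical claim for these kernels.

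\section{Conclusion}
The exponent of an arbitrary kernel has been identified with the growth rate of its iterated partial distances.
It can approach $1$ for every kernel size.
Polarization has been characterized for all additive kernels and all binary kernels, and it is polynomially fast in the additive case.
A finite criterion for non-additive kernels with $q\ge3$ remains open.
Example~\ref{ex:golden} shows that it would have to detect rigid channels arising from algebraic coincidences among transition probabilities.

\appendix
\begin{IEEEproof}[Proof of Lemma~\ref{lem:T}]
By continuity, we may assume that $W$ is a DMC.
For $x\ne x'$, the quantity $q^{\ell-1}Z_{x,x'}(W^{(i)})$ equals
\[
\sum_{u,y}\Bigl(\sum_{v,w}W^\ell(y\mid g(u,x,v))\,W^\ell(y\mid g(u,x',w))\Bigr)^{1/2},
\]
where $W^\ell$ is the product channel.
Keeping only the best triple $(u,v,w)$ bounds this from below by $q^{-T_id_W(x,x')}$.
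Subadditivity of the square root bounds it from above by $q^{2\ell-2-i}q^{-T_id_W(x,x')}$.
\end{IEEEproof}

For a character $\chi$, let $\hat p(\chi):=\sum_xp(x)\chi(x)$.
Put $\Phi_V(W):=\max_{\chi\notin V^\perp}\E|\hat p(\chi)|$, with $\Phi_{\{0\}}=0$.

\begin{lemma}\label{lem:comp}
For every channel and subgroup,
\[
J\le CZ_V,\quad Z_V\le C\sqrt J,\quad K\le C\Phi_V,\quad\Phi_V\le C\sqrt K.
\]
\end{lemma}
\begin{IEEEproof}
Fix a posterior $p$, and let $\eta$ be the entropy of the induced law on the cosets of $V$.
Comparison with the R\'enyi entropy of order $1/2$ gives
\[
\eta\ln q\le\sum\nolimits_{x-x'\notin V}\sqrt{p(x)p(x')}.
\]
If $x-x'\notin V$, one of $x,x'$ lies outside a most likely coset.
The mass outside that coset is at most $\eta\ln q$, so $p(x)p(x')\le\eta\ln q$.

Let $\bar p$ be obtained by averaging $p$ over each coset.
Then $K=\E D(p\|\bar p)$, where $D(\cdot\|\cdot)$ is relative entropy.
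Pinsker's inequality and $p\le q\bar p$ give
\[
\tfrac12\|p-\bar p\|_1^2\le D(p\|\bar p)\ln q\le q\|p-\bar p\|_1 .
\]
Fourier inversion gives
\[
\max_{\chi\notin V^\perp}|\hat p(\chi)|\le\|p-\bar p\|_1\le\sum_{\chi\notin V^\perp}|\hat p(\chi)|.
\]
The four bounds follow by taking expectations and using Jensen's inequality.
\end{IEEEproof}

\begin{lemma}\label{lem:dual}
For an additive kernel,
\[
\Phi_{V^s}(W^s)\le C_s\Phi_V(W)^{D^*_{\bar s}(V^\perp)}.
\]
\end{lemma}
\begin{IEEEproof}
Put $\hat d_W(\chi):=-\log\E|\hat p(\chi)|$.
Given $Y_0^{\ell-1}$, Fourier inversion in $u_0^{i-1}$ yields
\[
\sum_{u_0^{i-1}}\Bigl|\sum_{u_i}P(u_0^i\mid Y_0^{\ell-1})\chi(u_i)\Bigr|\le\sum_{\psi_0^{i-1}}\prod_j|\hat p_j(\xi_j)|,
\]
where $\xi=(\psi_0^{i-1},\chi,0,\dotsc,0)\circ f$.
The posteriors $p_j$ are independent.
Taking expectations gives
\[
\hat d_{W^{(i)}}\ge T^*_{\ell-1-i}\hat d_W-\ell,
\]
where $T^*$ refers to $g^*$.
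Iterate this inequality, and use $\hat d_W\ge(-\log\Phi_V(W))\one_{V^\perp}$ together with the fact that $g^*$ takes $V^\perp$ to $(V^s)^\perp$ along $\bar s$.
\end{IEEEproof}

\end{document}
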